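\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\e}{{\boldsymbol{e}}}
\renewcommand{\u}{{\boldsymbol{u}}}
\renewcommand{\v}{{\boldsymbol{v}}}
\newcommand{\w}{{\boldsymbol{w}}}
\newcommand{\x}{{\boldsymbol{x}}}
\newcommand{\y}{{\boldsymbol{y}}}
\newcommand{\z}{{\boldsymbol{z}}}
\newcommand{\zero}{{\boldsymbol{0}}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Vol}{{\rm Vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Upper estimates of Christoffel function]{A short proof of the upper estimates of Christoffel function on convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of Prymak's planar and higher-dimensional upper estimates of the Christoffel function of a convex body. Each estimate is reduced to one determinant of outer normals to the body. In the plane it is bounded by the inequality of arithmetic and geometric means, and in higher dimensions it is triangular. We also show that the reduction is sharp.
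\end{abstract}

\maketitle

\section{Introduction, results and remarks}

Let $D\subset\R^d$ be a convex body, that is, a compact convex set with interior points, and let $\mathcal P_{n,d}$ be the space of real polynomials in $d$ variables of total degree at most $n$. The Christoffel function of $D$ is
\begin{equation}\label{def}
\lambda_n(D,\x)=\min\Bigl\{\int_D f^2(\y)\,d\y:\ f\in\mathcal P_{n,d},\ f(\x)=1\Bigr\},\quad \x\in D.
\end{equation}

Kro\'o~\cite{Kr} estimated this function by comparing $D$ with simpler domains. Ditzian and Prymak~\cite[Theorem~6.3]{Di-Pr} obtained an upper bound from any parallelotope containing $D$. By constructing suitable parallelotopes, Prymak~\cite{Pr17} then bounded $\lambda_n(D,\x)$ in terms of the distance from $\x$ to the boundary and the size of one section of $D$ through $\x$. For $d=2$, lower bounds followed in~\cite{Pr-Us}, and two-sided bounds for all convex bodies in~\cite{Pr21}. Our purpose is to give a much simpler proof of the two main theorems of~\cite{Pr17}.

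Throughout, $n$ is a positive integer, $B^d$ is the closed Euclidean unit ball, and $\Vol_k$ is $k$-dimensional volume. We write $c(\cdot)$ for positive constants which depend only on the listed parameters and may change from line to line.

We begin with the planar estimate.

\begin{theorem}[{\cite[Theorem~1.1]{Pr17}}]\label{planar}
Let $\x$ be an interior point of a convex body $D\subset\R^2$ lying in a disc of radius $R$. Let $\u,\v$ be orthonormal vectors, and assume that $\x+t_0\u+rB^2\subset D$ for some $t_0<0$ and $r>0$. Put
\[
\delta:=\max\{t:\x+t\u\in D\},\qquad l_i:=\max\{t:\x+(-1)^it\v\in D\},\quad i=1,2.
\]
Whenever $\delta\ge\sigma n^{-2}$ with $\sigma>0$, we have
\[
\lambda_n(D,\x)\le c(r,R,\sigma)\,n^{-2}\sqrt{\min\{l_1l_2,\delta\}}.
\]
\end{theorem}

In higher dimensions, the lengths $l_i$ give way to the volume of a section.

\begin{theorem}[{\cite[Theorem~1.7]{Pr17}}]\label{mult}
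Let $\x$ be an interior point of a convex body $D\subset\R^d$ lying in a ball of radius $R$. For a unit vector $\u$, put
\[
\delta:=\max\{t:\x+t\u\in D\},\qquad V:=\{\y\in D:(\y-\x)\perp\u\}.
\]
Assume that the hyperplane orthogonal to $\u$ through $\x+\delta\u$ supports $D$, and that $\delta\le\nu\,\dist(\x,\partial D)$ for some $\nu\ge1$. Whenever $\delta\ge\sigma n^{-2}$ with $\sigma>0$, we have
\[
\lambda_n(D,\x)\le c(d,R,\nu,\sigma)\,n^{-d}\min\bigl\{\sqrt\delta,\ \delta^{1-d/2}\,\Vol_{d-1}(V)\bigr\}.
\]
\end{theorem}

\begin{remark}
In~\cite{Pr17} the constant of Theorem~\ref{mult} also depends on the radius of a ball contained in $D$. Our proof removes this dependence. It also shows that $V$ can be replaced by its symmetric part $V\cap(2\x-V)$.
\end{remark}

Both theorems come from one lemma. After a translation, \emph{we assume from now on that $\x=\zero$}, and we write
\[
\rho:=\dist(\zero,\partial D),\qquad h(\w):=\max_{\y\in D}\,\y\cdot\w.
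\]
A \emph{normal} at $\z\in\partial D$ is a unit vector $\w$ with $\z\cdot\w=h(\w)$. By convexity, every boundary point has at least one normal.

\begin{lemma}\label{normals}
Let $D\subset\R^d$ be a convex body which contains $\zero$ and lies in a ball of radius $R$, and let $\rho\ge\tau n^{-2}$ with $\tau>0$. For any linearly independent unit vectors $\w_1,\dots,\w_d$,
\begin{equation}\label{det-bound}
\lambda_n(D,\zero)\le c(d,R,\tau)\,n^{-d}\,\frac{\sqrt{h(\w_1)\cdots h(\w_d)}}{|\det(\w_1,\dots,\w_d)|}.
\end{equation}
In particular,
\begin{equation}\label{root}
\lambda_n(D,\zero)\le c(d,R,\tau)\,n^{-d}\sqrt\rho.
\end{equation}
\end{lemma}

\begin{remark}
Lemma~\ref{normals} is not new in substance. Inequality~\eqref{det-bound} is a form of \cite[Theorem~6.3]{Di-Pr} and uses the same device, a product of univariate polynomials, while~\eqref{root} corresponds to \cite[Lemma~1.11]{Pr17}. We prove the lemma in full.

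The simplification is in the geometry, which is the bulk of the original proofs. In~\cite{Pr17} the planar case needs a configuration of auxiliary lines and estimates of their angles and distances. The general case passes through a simplex of maximal volume in $V$, two of its homothets, two cones, and the volumes of the facets of a parallelotope. We take the $\w_i$ to be normals to $D$ itself, so no enclosing body has to be constructed, and the determinant can be read off.
\end{remark}

\begin{remark}
For Theorem~\ref{planar} we use the normals at the two ends of the chord. A different pair of supporting lines, found by means of a tangent parabola, is used in~\cite{Pr21}. For Theorem~\ref{mult} we use the normals at successive nearest boundary points. This choice and its triangular structure are borrowed from several complex variables, where the construction is called the \emph{minimal basis} and serves to estimate the Bergman kernel; see~\cite{Ni-Pf} and~\cite{NPZ}.
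\end{remark}

As a complement, we show that the best choice of vectors in~\eqref{det-bound} always gives the true order of the Christoffel function.

\begin{proposition}\label{sharp}
In the setting of Lemma~\ref{normals}, suppose that $D$ contains a ball of radius $r$. If $\Lambda$ is the minimum of the fraction in~\eqref{det-bound} over all linearly independent unit vectors $\w_1,\dots,\w_d$, then
\[
\lambda_n(D,\zero)\ge c(d,r,R,\tau)\,n^{-d}\Lambda.
\]
\end{proposition}

\begin{remark}
For $d=2$, a two-sided estimate of this kind is the main result of~\cite{Pr21}, where an extension to $d>2$ is conjectured. As in~\cite{Pr-Us} and~\cite{Pr21}, our lower bound comes from an inscribed ellipsoid.
\end{remark}

Sections~\ref{sect-tools} and~\ref{sect-proofs} contain the complete proofs of Theorems~\ref{planar} and~\ref{mult} and rely on none of the cited results. Proposition~\ref{sharp} plays no part in them and is proved in Section~\ref{sect-sharp}.

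\section{Tools and auxiliary results}\label{sect-tools}

We need a univariate polynomial concentrated near a given point. A Fej\'er-type kernel provides one.

\begin{lemma}\label{needle}
For every odd $m\ge1$ and $\alpha\in[0,1]$ there is a polynomial $p$ of degree at most $m-1$ such that
\[
p(\alpha)\ge1\quad\text{and}\quad\int_0^1p^2(t)\,dt\le32\Bigl(\frac{\sqrt\alpha}{m}+\frac1{m^2}\Bigr).
\]
\end{lemma}

\begin{proof}
Since $m$ is odd, $\sin m\theta=S(\sin\theta)$ for an odd polynomial $S$ of degree $m$. We have $S'(0)=m$ and $|S(t)|\le\min\{m|t|,1\}$ on $[-1,1]$. Thus $q(s):=\bigl(2S(s/2)/(ms)\bigr)^2$ is a polynomial of degree $2m-2$ with
\[
q(0)=1\quad\text{and}\quad 0\le q(s)\le\min\{1,4(ms)^{-2}\},\quad |s|\le2.
\]
Put $b:=\sqrt\alpha$ and define $p$ by $p(s^2):=q(s-b)+q(-s-b)$, the right-hand side being even in $s$. Then $p(\alpha)\ge q(0)=1$, and the substitution $t=s^2$ gives
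\begin{align*}
\int_0^1p^2(t)\,dt&\le4\int_{-1}^1|s|\,q^2(s-b)\,ds\\
&\le4\int_\R(b+|s|)\min\{1,16(ms)^{-4}\}\,ds=\frac{64b}{3m}+\frac{32}{m^2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{normals}]
As the diameter of $D$ is at most $2R$, the affine change of variables
\[
t_i(\y):=\frac{h(\w_i)-\y\cdot\w_i}{2R},\quad i=1,\dots,d,
\]
maps $D$ into $[0,1]^d$. Let $m:=2\lfloor n/(2d)\rfloor+1$, so that $d(m-1)\le n\le2dm$, and let $p_i$ be given by Lemma~\ref{needle} for $\alpha_i:=t_i(\zero)=h(\w_i)/(2R)$. The polynomial $f(\y):=\prod_ip_i(t_i(\y))$ belongs to $\mathcal P_{n,d}$ and $f(\zero)\ge1$. Using $f/f(\zero)$ in~\eqref{def}, we get
\[
\lambda_n(D,\zero)\le\int_Df^2(\y)\,d\y\le\frac{(64R)^d}{|\det(\w_1,\dots,\w_d)|}\prod_{i=1}^d\Bigl(\frac{\sqrt{\alpha_i}}m+\frac1{m^2}\Bigr).
\]
Since $h(\w_i)\ge\rho\ge\tau n^{-2}$, the $i$-th factor is at most $c(d,R,\tau)\,n^{-1}\sqrt{h(\w_i)}$, and~\eqref{det-bound} follows.

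For~\eqref{root}, take an orthonormal basis in which $\w_1$ is a normal at a boundary point nearest to $\zero$. Then $h(\w_1)\le\rho$, and $h(\w_i)\le2R$ for all $i$.
\end{proof}

\section{Proofs of the main results}\label{sect-proofs}

\begin{proof}[Proof of Theorem~\ref{planar}]
The homothety with center $\delta\u\in D$ and ratio $\delta/(\delta-t_0)$ maps the disc $t_0\u+rB^2$ to a disc in $D$ centered at $\zero$. As $\delta-t_0\le2R$, this gives $\rho\ge r\delta/(2R)$, so Lemma~\ref{normals} applies with $\tau=\sigma r/(2R)$.

Since $\rho\le\min\{\delta,l_1,l_2\}$, inequality~\eqref{root} gives the bound with $\sqrt\delta$. If $\max\{l_1,l_2\}\ge r/2$, then $\rho\le2l_1l_2/r$, and it gives the bound with $\sqrt{l_1l_2}$ as well.

Suppose that $l_1,l_2<r/2$. Let $\w_i$ be a normal at $(-1)^il_i\v$, and put $h_i:=h(\w_i)=(-1)^il_i\,\v\cdot\w_i$, so that $0<h_i<r/2$. The point $t_0\u+r\w_i$ is in $D$, whence $t_0\,\u\cdot\w_i+r\le h_i<r/2$. As $-2R\le t_0<0$, we obtain
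\[
\u\cdot\w_i\ge\frac r{4R},\qquad\v\cdot\w_i=(-1)^i\,\frac{h_i}{l_i}.
\]
Computing the determinant in the basis $\u,\v$, we find
\[
|\det(\w_1,\w_2)|=\frac{h_1}{l_1}\,\u\cdot\w_2+\frac{h_2}{l_2}\,\u\cdot\w_1
\ge\frac r{4R}\Bigl(\frac{h_1}{l_1}+\frac{h_2}{l_2}\Bigr)
\ge\frac r{2R}\sqrt{\frac{h_1h_2}{l_1l_2}}.
\]
Now~\eqref{det-bound} yields $\lambda_n(D,\zero)\le c(r,R,\sigma)\,n^{-2}\sqrt{l_1l_2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mult}]
Here $\delta/\nu\le\rho\le\delta$, so Lemma~\ref{normals} applies with $\tau=\sigma/\nu$, and~\eqref{root} gives the bound with $\sqrt\delta$.

Put $\e_1=\w_1:=\u$ and $a_1:=\delta$. For $k=2,\dots,d$ in turn, let $B_k$ be the largest ball centered at $\zero$ in the subspace $\{\e_1,\dots,\e_{k-1}\}^\perp$ which is contained in $D$, and let $a_k$ be its radius. This ball meets $\partial D$ at some point $a_k\e_k$ with $|\e_k|=1$. Let $\w_k$ be a normal to $D$ at that point.

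The basis $\e_1,\dots,\e_d$ is orthonormal. The linear function $\y\mapsto\y\cdot\w_k$ attains its maximum over $B_k$ at $a_k\e_k$, so it vanishes on the directions $\e_{k+1},\dots,\e_d$, which are tangent to $B_k$ there. Thus
\[
\w_k\cdot\e_k=\frac{h(\w_k)}{a_k}\quad\text{and}\quad\w_k\cdot\e_j=0,\quad j>k.
\]
This holds for $k=1$ too, because $h(\u)=\delta$ by hypothesis. Hence the matrix $(\w_k\cdot\e_j)$ is triangular, and $|\det(\w_1,\dots,\w_d)|=\prod_k(h(\w_k)/a_k)>0$. As $h(\w_k)\ge\rho\ge\delta/\nu$, inequality~\eqref{det-bound} gives
\[
\lambda_n(D,\zero)\le c(d,R,\tau)\,n^{-d}\prod_{k=1}^d\frac{a_k}{\sqrt{h(\w_k)}}
\le c(d,R,\nu,\sigma)\,n^{-d}\,\delta^{1-d/2}\,a_2\cdots a_d.
\]
Finally, $V\cap(-V)$ contains the cross-polytope with vertices $\pm a_2\e_2,\dots,\pm a_d\e_d$, so
\[
\frac{2^{d-1}}{(d-1)!}\,a_2\cdots a_d\le\Vol_{d-1}(V\cap(-V))\le\Vol_{d-1}(V).\qedhere
\]
\end{proof}

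\section{Sharpness}\label{sect-sharp}

In this section only, we use the known lower bound for the ball (see \cite[(2.3)]{Pr17}): for $\kappa>0$,
\begin{equation}\label{ball}
\lambda_n(B^d,\y)\ge c(d,\kappa)\,n^{-d}\sqrt{1-|\y|^2}\quad\text{if}\quad|\y|\le1-\kappa n^{-2}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Choose unit vectors $\w_1,\dots,\w_d$ maximizing $|\det X|$, where $X$ has columns $\w_i/\sqrt{h(\w_i)}$. Then $|\det X|=1/\Lambda$. As in Auerbach's lemma, maximality and Cramer's rule show that $X^{-1}\w/\sqrt{h(\w)}\in[-1,1]^d$ for every unit vector $\w$. So the positive definite matrix $M:=\frac rd(XX^T)^{-1}$ satisfies
\[
\w\cdot M\w\le r\,h(\w)\quad\text{and}\quad\det M=(r/d)^d\Lambda^2.
\]

Choose $\z$ with $2\z+rB^d\subset D$, so that $|\z|\le R$ and $r\le h(\w)-2\z\cdot\w$. For $Q:=M+\z\z^T$ we get
\[
\w\cdot Q\w\le h(\w)\bigl(h(\w)-2\z\cdot\w\bigr)+(\z\cdot\w)^2=\bigl(h(\w)-\z\cdot\w\bigr)^2.
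\]
Since $\z\in D$, this means that $\z\cdot\w+|Q^{1/2}\w|\le h(\w)$ for all unit $\w$. In other words, the ellipsoid $E:=\z+Q^{1/2}B^d$ is contained in $D$.

The origin corresponds to the point $\y:=-Q^{-1/2}\z$ of the ball. Put
\[
s:=\z\cdot M^{-1}\z=\frac dr\sum_{i=1}^d\frac{(\z\cdot\w_i)^2}{h(\w_i)}\le\frac{d^2R^2}{r\tau}\,n^2.
\]
Then $\det Q=(1+s)\det M$ and $QM^{-1}\z=(1+s)\z$. The latter gives $|\y|^2=\z\cdot Q^{-1}\z=s/(1+s)$, so $1-|\y|\ge1/(2+2s)\ge c(d,r,R,\tau)\,n^{-2}$. By~\eqref{def}, a change of variables and~\eqref{ball},
\[
\lambda_n(D,\zero)\ge\lambda_n(E,\zero)=\sqrt{\det Q}\,\lambda_n(B^d,\y)\ge c(d,r,R,\tau)\,n^{-d}\sqrt{\det M},
\]
which is the required estimate.
\end{proof}

\end{document}
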